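\documentclass[prb,twocolumn,amsmath,amsfonts,floatfix,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Truncation of an infinite projected entangled pair state:\\
a sampled neighborhood tensor update}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The neighborhood tensor update (NTU) truncates a bond of an infinite projected entangled pair state with a Hermitian, non-negative error measure that accounts for the loops next to the bond. It requires a double-layer contraction whose cost grows with the bond dimension like $D^8$ on the square lattice and $D^{12}$ on the cubic one. In this paper the double layer is replaced by $O(D^2)$ single-layer contractions with random vectors. The costs drop to $D^6$ and $D^8$, one power of $D$ above the simple update, and the measure remains Hermitian and non-negative. We prove that, for arbitrary tensors and with high probability, its minimizer has an exact NTU error within a prescribed factor $1+\eta$ of the optimum. The original cost $D^8$ now covers a $3\times4$ or $4\times4$ cluster. Finally, any truncation with a finite relative guarantee is shown to solve an arbitrary linear system with $(D-1)^2$ unknowns, so the exponent $6$ cannot be lowered without beating Gaussian elimination. All results are analytic.
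\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Ground states and thermal states of local Hamiltonians usually carry little entanglement, and tensor networks turn this fact into a numerical method~\cite{Orus}. In two dimensions the standard ansatz is the projected entangled pair state (PEPS)~\cite{VC}. Its infinite version (iPEPS)~\cite{Jordan} works directly in the thermodynamic limit and has no sign problem. Its accuracy is controlled by a bond dimension $D$, so the power of $D$ in the cost of an algorithm decides which problems are within reach.

Real or imaginary time evolution of an iPEPS~\cite{CDC} is a sequence of Trotter gates, each followed by truncation of the enlarged bond back to $D$. The simple update (SU)~\cite{Jiang} and the related belief propagation (BP) update~\cite{AA,TF} cost $D^5$, but their environment is a product that ignores loops through the bond. Rigorous bounds on loop corrections to BP assume that these corrections decay~\cite{Midha}. The full update (FU)~\cite{Jordan} sees the infinite environment, but only through an expensive approximation that can spoil positivity. Cluster updates~\cite{Wang,Lubasch} lie in between. Among them, Dziarmaga's neighborhood tensor update (NTU)~\cite{NTU} contracts the nearest neighbor (NN) environment exactly at a cost $D^8$. It has since been applied to fermions at finite temperature~\cite{Sinha,Zhang} and to quantum annealing in two~\cite{King} and three~\cite{NTU3D} dimensions. Later refinements enlarge the neighborhood~\cite{King,NTU3D} or improve the initial truncation~\cite{Sinha,Sokolov}. To our knowledge, all of them still obtain the metric from a double-layer contraction that is at least as expensive.

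This article shows that the double layer is not needed. Only the $O(D^2)$ entries of one bond matrix are optimized, and a comparable number of random projections of the ket layer determines them almost optimally. On a hypercubic lattice with coordination number $z$, the resulting sampled NTU costs $D^{z+2}$ instead of $D^{2z}$. Its accuracy is relative: the sampling noise shrinks together with the truncation error. Nothing is assumed about the correlation length, the gauge, or the condition number of the metric.

Single-layer contractions are familiar from variational Monte Carlo~\cite{SV,Schuch}. They were used for time evolution in Ref.~\onlinecite{Pizorn}, where physical indices are compressed by singular value decompositions without a guarantee on the resulting update. Our compression is an instance of sketching~\cite{Sarlos}, which has been adapted to tensor networks and to alternating least squares~\cite{Ma,Malik}. For random product vectors, a number of samples linear in the number of unknowns is known to give a one-sided bound~\cite{Camano25}, and logarithmically more give a two-sided one~\cite{BM}. Tree and tensor-train sketches remove the exponential dependence on the number of factors~\cite{Ahle,Cazeaux,Camano26}. We borrow these ideas and prove the versions we need with explicit constants. What is new is the update with its lower cost, its extension to larger clusters, and the matching limit on further improvement.

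Section~\ref{sec:algorithms} defines the exact and sampled algorithms, and section~\ref{sec:accuracy} proves the accuracy of the latter. Larger clusters are treated in section~\ref{sec:larger}. In section~\ref{sec:limit} dense linear systems are reduced to bond truncation. We conclude in section~\ref{sec:conclusion}.

\section{Algorithms}
\label{sec:algorithms}

A gate of rank $r$ acts on NN sites $A$ and $B$ of a hypercubic lattice with $z\geq4$. The physical dimension, including any ancilla, is $d$. We treat $r$, $d$, and $z$ as constants and count multiplications in ordinary dense matrix products.

As in Ref.~\onlinecite{NTU}, the two tensors are QR-decomposed after the gate into isometries $Q_{A,B}$ and $rD\times rD$ matrices $R_{A,B}$. The exact bond matrix $R=R_AR_B^T$ is to be replaced by $M=M_AM_B^T$, where $M_{A,B}$ have size $rD\times D$. Insert any matrix $Y$ between the isometries and contract the ket layer of a cluster around the bond. The result is a vector $WY$, linear in $Y$. Its \emph{outer} indices are the physical indices and the bonds that leave the cluster. The truncation error and the metric are
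\be
\varepsilon(M)=\|W(M-R)\|^2,\qquad g=W^\dag W,
\label{eps}
\ee
with bond matrices read as vectors. NTU minimizes $\varepsilon$ alternately over $M_A$ and $M_B$. Each such half-sweep is a linear least squares problem with $rD^2$ unknowns and costs $O(D^6)$ once $g$ is known.

The NN cluster contains two end sites on the line of the bond. They are attached to index $l$ of $Q_A$ and index $l'$ of $Q_B$. The other neighbors form $z-2$ \emph{rails}, i.e., connected pairs of sites parallel to the bond. Rail $j$ is attached to index $u_j$ of $Q_A$ and index $v_j$ of $Q_B$. Contracting each of these pieces with its conjugate over its outer indices gives a non-negative matrix: $\Gamma_A$ on $l$, $\Gamma_B$ on $l'$, and $\Gamma_j$ on $(u_j,v_j)$. We factorize each as $\Gamma=C^\dag C$ with a square $C$. Without changing $g$ we can then take
\be
W=\Big[(1_d\otimes C_A)\otimes(1_d\otimes C_B)\otimes\bigotimes_{j=1}^{z-2}C_j\Big](Q_A\otimes Q_B).
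\label{W}
\ee
For a rail, the two double tensors cost $O(D^{z+2})$, while their contraction and the factorization cost $O(D^6)$. An end site costs $O(D^{z+1})$. Only the non-negativity of the $\Gamma$'s matters, so the outer bonds may also be closed with BP messages or other non-negative matrices.

In the exact contraction, a double isometry with its end site absorbed has $r^2D^{2z-2}$ entries. Applying the rails to it and joining it with the other one takes
\be
\left[(z-2)r^2+r^4\right]D^{2z}
\label{costexact}
\ee
multiplications. For $z=4$ this is the $D^8$ of Ref.~\onlinecite{NTU}.

The sampled NTU uses the fact that the bracket in \eqref{W} is a product of $z$ factors. We draw an independent standard complex Gaussian vector for each factor,
\be
\omega=\omega_A\otimes\omega_B\otimes\omega_1\otimes\dots\otimes\omega_{z-2},
\label{omega}
\ee
and compute the row vector $f=\omega^\dag W$ in four steps.
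\begin{enumerate}
\item Reshape each $\omega_j^\dag C_j$ into a $D\times D$ matrix $K_j$. This costs $(z-2)D^4$.
\item Contract $Q_A$ with $\omega_A^\dag(1_d\otimes C_A)$, and $Q_B$ likewise. To leading order this costs $2drD^z$ and leaves two tensors with $rD^{z-1}$ entries each.
\item Apply every $K_j$ to index $u_j$ of the first tensor. This costs $(z-2)rD^z$.
\item Contract the two tensors over all $v_j$. This costs $r^2D^z$ and leaves the $r^2D^2$ entries of $f$.
\end{enumerate}
From $m$ independent rows we form
\be
\tilde g=\frac1m\sum_{i=1}^m f_i^\dag f_i,\quad
\tilde\varepsilon(M)=(M-R)^\dag\tilde g\,(M-R),
\label{gtilde}
\ee
and optimize $M_{A,B}$ as before with $\tilde g$ in place of $g$. Including its outer product, one sample costs
\be
\left[2dr+(z-2)r+r^2\right]D^z+\left[z-2+r^4\right]D^4.
\label{costsample}
\ee

For every draw $\tilde g$ is Hermitian and non-negative, and every zero mode of $g$ is an exact zero mode of $\tilde g$. The samples can be computed in parallel, and no intermediate tensor has more than $O(D^z)$ entries. It remains to show that $m=O(D^2)$ samples suffice.

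\section{Accuracy of the sampled update}
\label{sec:accuracy}

With the next section in mind, we write $\tilde g=m^{-1}\sum_iW^\dag\Pi_iW$. The $\Pi_i$ are independent copies of a random non-negative matrix $\Pi$ with $\E\,\Pi=1$ and
\be
\E\left[\Tr(P\Pi)\Tr(P'\Pi)\right]\leq h_1\Tr P\Tr P'+h_2\Tr PP'
\label{moment}
\ee
for all $P,P'\geq0$. Here $h_{1,2}\geq0$, and we set $h=h_1+h_2$.

Let $\Pi=\omega\omega^\dag$ with $\omega$ a product of $q$ Gaussian vectors; in \eqref{omega} we have $q=z$. Wick's theorem gives
\be
\E\,\Pi^{\otimes p}=(p!)^q\,\Sigma_p,
\label{wick}
\ee
where $\Sigma_p$ projects on states that are symmetric in the $p$ copies of each factor separately. For $p=2$ such states are also invariant under the swap of the two whole copies, so $\Sigma_2\leq(1+{\rm SWAP})/2$. Taking the trace with $P\otimes P'$ gives \eqref{moment} with
\be
h_1=h_2=2^{q-1}.
\label{hq}
\ee

For a dimension $n$ let $c=2(h_1n+h_2\sqrt n)$. We assume $m>c$ and define
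\be
\Lambda=\left(1-\sqrt{c/m}\right)^2-\sqrt{2h\ln(1/\delta)/m}.
\label{Lambda}
\ee

\medskip
\noindent{\bf Theorem.} Let $W$ and $R$ be arbitrary, $0<\delta<1/2$, and $0<\eta\leq1$.

(a) Let ${\cal S}$ be a fixed linear space of bond matrices of dimension at most $n$. With probability at least $1-\delta$,
\be
Y^\dag\tilde gY\geq\Lambda\,Y^\dag gY\quad\text{for all }Y\in{\cal S}.
\label{lower}
\ee

(b) Let $n=r^2D^2$ and $m\geq41h(n+1/\delta)/\eta^2$. Let $M_0$ be any truncation independent of the samples, such as a global minimizer of $\varepsilon$ or the output of the exact NTU. With probability at least $1-2\delta$, every $M$ with $\tilde\varepsilon(M)\leq\tilde\varepsilon(M_0)$ satisfies
\be
\varepsilon(M)\leq(1+\eta)\,\varepsilon(M_0).
\label{main}
\ee
This includes every truncation that minimizes $\tilde\varepsilon$.

(c) In the setting of (a), let $\Lambda>0$ and let $M$ minimize $\tilde\varepsilon$ over ${\cal S}$. With probability at least $1-2\delta$,
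\be
\varepsilon(M)\leq\left(1+\frac{h_1n}{\delta\Lambda^2m}\right)\min_{Y\in{\cal S}}\varepsilon(Y).
\label{half}
\ee

(d) For product vectors let $n=r^2D^2$ and $p=\lceil\ln(m/\delta)\rceil$. If $m\geq3e\,p^qn\ln(n/\delta)/\eta^2$, then $\tilde g\leq(1+\eta)g$ with probability at least $1-2\delta$.

\medskip
\emph{Proof of (a).} Let the columns of $V$ be an orthonormal basis of $W{\cal S}$. Since $\Lambda$ decreases with $n$, we may assume that there are $n$ of them. The matrices $X_i=V^\dag\Pi_iV$ have mean $1$ and inherit \eqref{moment}. Let $\bar X$ be their average. If $WY=Vv$, then $Y^\dag gY=\|v\|^2$ and $Y^\dag\tilde gY=v^\dag\bar Xv$. The spectrum of $g$ has dropped out, and we only need $\lambda_{\min}(\bar X)\geq\Lambda$.

We use the barrier method~\cite{SrV,Yaskov} with a potential taken from Ref.~\onlinecite{ALO}. For $\gamma>0$ and Hermitian $S$ let
\be
\phi(S)=\max_{\ell<\lambda_{\min}(S)}\left[\ell-\gamma^2\Tr(S-\ell)^{-1}\right].
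\ee
Then $\phi(S)\leq\lambda_{\min}(S)$ and $\phi(0)=-2\gamma\sqrt n$. The bracket tends to $-\infty$ at both ends of the range of $\ell$, so the maximum is a stationary point. At that point put $G=(S-\ell)^{-1}$ and $P=\gamma^2G^2$. Stationarity means $\Tr P=1$. Hence $\|G\|\leq1/\gamma$ and
\be
\Tr G\leq\sqrt n/\gamma,\qquad \Tr PG\leq1/\gamma.
\label{traces}
\ee

Now add a new sample $X$ to $S$. The same $\ell$ remains admissible. With $T=G^{1/2}XG^{1/2}$ we have $(S+X-\ell)^{-1}=G^{1/2}(1+T)^{-1}G^{1/2}$ and $T(1+T)^{-1}\geq T/(1+\Tr T)$. Therefore
\begin{align}
\phi(S+X)-\phi(S)&\geq\gamma^2\Tr\left[GT(1+T)^{-1}\right]\nonumber\\
&\geq\frac{\Tr PX}{1+\Tr GX}\equiv\xi.
\end{align}
Let $s=(h_1\sqrt n+h_2)/\gamma$. The Cauchy-Schwarz inequality, \eqref{moment}, and \eqref{traces} give
\begin{align}
1=(\E\Tr PX)^2&\leq\E\xi\;\E\left[\Tr PX\,(1+\Tr GX)\right]\nonumber\\
&\leq(1+s)\,\E\xi.
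\end{align}
Moreover $\E\xi^2\leq\E(\Tr PX)^2\leq h$. As $\xi\geq0$, for $\theta\geq0$ we have $e^{-\theta\xi}\leq1-\theta\xi+\theta^2\xi^2/2$, and so
\be
\E\,e^{-\theta\xi}\leq\exp\left(-\frac{\theta}{1+s}+\frac{h\theta^2}{2}\right).
\ee
This holds at each of the $m$ steps, conditionally on the earlier ones. By Markov's inequality with $\theta=t/(hm)$, the sum of the $\xi$'s falls below $m/(1+s)-t$ with probability at most $e^{-t^2/2hm}$. Since $2\gamma\sqrt n=c/s$, with probability at least $1-\delta$
\be
m\,\lambda_{\min}(\bar X)\geq\frac{m}{1+s}-\frac cs-\sqrt{2hm\ln(1/\delta)}.
\ee
Choose $\gamma$ so that $s=\sqrt c/(\sqrt m-\sqrt c)$. The first two terms then add up to $(\sqrt m-\sqrt c)^2$, which proves (a).

\emph{Proof of (b).} By \eqref{moment}, $\tilde\varepsilon(M_0)$ has mean $\varepsilon(M_0)$ and variance at most $h\,\varepsilon(M_0)^2/m$. Put $y=\sqrt{h/(m\delta)}$. By Chebyshev's inequality, with probability at least $1-\delta$,
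\be
|\tilde\varepsilon(M_0)-\varepsilon(M_0)|\leq y\,\varepsilon(M_0).
\label{cheb}
\ee
Together with (a), applied to all bond matrices, this gives
\be
\Lambda\,\varepsilon(M)\leq\tilde\varepsilon(M)\leq\tilde\varepsilon(M_0)\leq(1+y)\,\varepsilon(M_0).
\ee
Put $x=\sqrt{8hn/m}$. Since $c\leq2hn$ and $2\ln(1/\delta)\leq1/\delta$, we have $\Lambda\geq1-x-y$. By the Cauchy-Schwarz inequality, $2x+3y\leq\sqrt{41h(n+1/\delta)/m}\leq\eta$. Hence $(1+\eta)\Lambda\geq1+\eta-2x-2y\geq1+y$, and \eqref{main} follows.

\emph{Proof of (c).} Write $WR=Vv_0+\rho$ with $V^\dag\rho=0$, and $WM=Vv$. Then $\varepsilon(M)=\|v-v_0\|^2+\|\rho\|^2$, and the exact minimum is $\|\rho\|^2$. The sampled minimum satisfies
\be
\bar X(v-v_0)=\zeta\equiv\frac1m\sum_iV^\dag\Pi_i\rho.
\ee
The terms of $\zeta$ are independent and have mean zero. By the Cauchy-Schwarz inequality, $\|V^\dag\Pi\rho\|^2\leq\Tr(VV^\dag\Pi)\Tr(\rho\rho^\dag\Pi)$. When \eqref{moment} is applied to this product, the $h_2$ term vanishes because $V^\dag\rho=0$. Thus $\E\|\zeta\|^2\leq h_1n\|\rho\|^2/m$. On the event \eqref{lower} we have $\|v-v_0\|\leq\|\zeta\|/\Lambda$, and Markov's inequality gives \eqref{half}.

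\emph{Proof of (d).} This is the argument of Ref.~\onlinecite{BM}, applied to complex vectors. By \eqref{wick}, $\E(\Tr X)^p\leq(p^qn)^p$. Hence $\Tr X$ exceeds $\mu=e\,p^qn$ with probability at most $e^{-p}\leq\delta/m$. Replacing every such sample by zero therefore changes nothing, except with probability $\delta$. The matrix Chernoff bound~\cite{Tropp} states that independent $n\times n$ matrices $0\leq X_i\leq\mu$ with $\sum_i\E X_i=m$ obey
\be
\Pr\Big[\lambda_{\max}\Big(\sum_iX_i\Big)\geq(1+\eta)m\Big]\leq n\,e^{-\eta^2m/3\mu}.
\ee
We apply it to the modified samples together with the deterministic non-negative terms $1-\E X_i$, which restore the mean. The right-hand side is at most $\delta$. $\square$

\medskip
For fixed $\delta$, part (b) and \eqref{costsample} give the main result: a metric that loses at most a factor $1+\eta$ in the NTU error costs
\be
O\left(D^{z+2}/\eta^2\right).
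\ee
The minimization over $M$ is not convex, and alternating sweeps need not find its global minimum with either metric. Part (c) covers the sweeps themselves. For fixed $M_B$ the matrices $M_AM_B^T$ form a linear space with $n=rD^2$. With fresh samples, a half-sweep therefore comes within $1+\eta$ of the exact half-sweep at a cost $O(D^{z+2}/\eta)$. Alternatively, by (a) and (d), one set of samples that is larger by logarithmic factors gives $\Lambda g\leq\tilde g\leq(1+\eta)g$ and serves all sweeps at once.

The worst-case constants are sizeable. Take $d=r=2$, $n=4D^2$, and $m=12\cdot2^zn$, for which $\Lambda\approx1/2$ at large $D$. On the square lattice \eqref{costexact} and \eqref{costsample} give $24D^8$ against $2.6\cdot10^4D^6$, which cross at $D\approx33$. On the cubic lattice they give $32D^{12}$ against $6.1\cdot10^4D^8$, which cross at $D\approx7$.

A smaller $m$ can be validated after the optimization, as in stochastic programming~\cite{Mak}. Let $\varepsilon'$ be the error of the optimized $M$ measured on $m'$ fresh samples, with $y'=\sqrt{h/(m'\delta)}<1$. Using \eqref{cheb} for both sets of samples, we find with probability at least $1-2\delta$ that $0<\tilde\varepsilon(M)\leq\tilde\varepsilon(M_0)$ implies
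\be
\varepsilon(M)\leq\frac{1+y}{1-y'}\;\frac{\varepsilon'}{\tilde\varepsilon(M)}\;\varepsilon(M_0).
\ee
An observed ratio replaces the worst-case $1/\Lambda$, and $m'$ does not grow with $D$.

Part of this information is available even at the SU cost $O(D^{z+1})$. If each site of a rail gets its own random vector, then $q=2z-2$, the rails need no preprocessing, and a sample still costs $O(D^z)$. By \eqref{cheb}, $O(1)$ samples measure the NTU error of an SU or BP truncation. By (c), $O(D)$ samples reoptimize its $D$ singular values in the NTU metric.

\begin{table}[t!]
\begin{tabular}{|l|c|c|}
\hline
cluster & exact & sampled\\
\hline
NN, square lattice & $D^8$ & $D^6$\\
NN, cubic lattice & $D^{12}$ & $D^8$\\
\hline
$3\times4$ & $D^{10}$ & $D^8$\\
$4\times4$ & $D^{12}$ & $D^8$\\
$w\times L$, $w\geq3$ & $D^{2w+4}$ & $D^{w+5}$\\
\hline
\end{tabular}
\caption{Cost of the metric at fixed $\eta$, $\delta$, and cluster size. For the larger clusters the exact column uses the contraction orders of section~\ref{sec:larger}, with ket and bra tensors absorbed one after the other. SU and BP cost $D^5$ on the square lattice and $D^7$ on the cubic one.}
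\label{tab:costs}
\end{table}

\section{Larger neighborhoods}
\label{sec:larger}

For a cluster of $N$ sites, one random vector per site would give $h=2^N$. A tree sketch~\cite{Ahle} that follows the order of contraction avoids this growth.

Choose any sequence of $N-1$ pairwise contractions of the ket layer. Let ${\cal C}$ be its cost at fixed outer indices, plus the cost of reading the site tensors. Fuse the outer indices of each site into one. Whenever two tensors are to be contracted, draw $\kappa$ independent pairs of Gaussian vectors $\omega_k,\omega_k'$ for their two outer indices. For each $k$, project these indices on $\kappa^{-1/2}\omega_k\otimes\omega'_k$ and contract the common bonds. The label $k=1,\dots,\kappa$ becomes the outer index of the new tensor.

The projections act only on outer indices, so they commute with the bond contractions. The final tensor is thus $\Omega W$, where $\Omega$ is a random matrix with $\kappa$ rows that does not depend on the iPEPS. It counts as one sample with $\Pi=\Omega^\dag\Omega$ and costs $O(\kappa^2{\cal C})$.

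To verify \eqref{moment}, take any unit vector $\psi$ on the outer indices and let $Z_t$ be its squared norm after $t$ projections. Condition on these projections. Let $\sigma$ be the unnormalized reduced density matrix of the next two outer indices, so that $\Tr\sigma=Z_t$. Then
\be
Z_{t+1}=\frac1\kappa\sum_{k=1}^\kappa(\omega_k\otimes\omega'_k)^\dag\,\sigma\,(\omega_k\otimes\omega'_k).
\ee
The terms are independent with mean $Z_t$. By \eqref{hq} with $q=2$, their second moments are at most $4Z_t^2$. Hence $Z_{t+1}$ has conditional mean $Z_t$ and conditional second moment at most $(1+3/\kappa)Z_t^2$. For $\kappa=3N$ we obtain $\E\,\Pi=1$ and
\be
\E\,(\psi^\dag\Pi\psi)^2\leq(1+3/\kappa)^{N-1}<e.
\ee
Expanding $P$ and $P'$ in their eigenvectors and applying the Cauchy-Schwarz inequality to each term gives \eqref{moment} with $h_1=e$ and $h_2=0$. Parts (a)--(c) of the theorem therefore hold for every finite cluster, with a number of samples independent of $N$. The metric in (b) costs
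\be
O\left(N^2D^2\,{\cal C}/\eta^2\right).
\ee

Consider a strip of $w\geq3$ rows and $L$ columns with a horizontal bond. We contract it site by site from both ends towards the bond. A boundary tensor has at most $w+1$ bond indices and the next site adds two, so ${\cal C}=O(ND^{w+3})$. In the double layer the boundary has $2w+2$ indices and a step costs $D^{2w+4}$. The case $w=3$, $L=4$ contains all diagonal neighbors of $A$ and $B$. If the strip is an entire finite PEPS, then \eqref{main} compares the sampled update with the exact FU.

A $4\times4$ cluster is better split into four quadrants with four bond indices each. Building and joining them costs $O(D^6)$ in the single layer and $O(D^{12})$ in the double layer. Table~\ref{tab:costs} collects the results.

The larger cluster can make a difference of order one, as a virtual loop~\cite{Evenbly,Sokolov} shows. Put $A$ at $(0,0)$ and $B$ at $(1,0)$. Let an index of dimension $D\geq2$ run unchanged around the rectangle with corners $(\pm1,0)$ and $(\pm1,1)$, and freeze all other bonds to a single value. The physical state is a product, with $\cos\vartheta|0\rangle+\sin\vartheta|1\rangle$ on $A$, $|0\rangle$ on $B$, and $0<\vartheta<\pi/4$. A CNOT gate gives
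\be
R={\rm diag}(\cos\vartheta,\sin\vartheta)\otimes1_D.
\ee
The NN cluster lacks the site $(-1,1)$, so it sees an open line and has $g=1$. Its optimal truncation keeps the $D$ singular values $\cos\vartheta$ and returns $|00\rangle$, with infidelity $\sin^2\vartheta$.

In the $3\times4$ cluster the loop is closed, and $W$ takes the partial trace over the loop index. Replacing $1_D$ in $R$ by ${\rm diag}(D,0,\dots,0)$ gives a matrix of rank two with zero error. By \eqref{main}, with high probability every minimizer of the sampled error is exact. Both updates scale like $D^8$.

\section{A limit on the cost}
\label{sec:limit}

One may ask whether a guarantee like \eqref{main} or \eqref{half} could be had below $D^6$ on the square lattice, perhaps at the SU cost. The following reduction, in exact arithmetic, shows what this would require.

\medskip
\noindent{\bf Proposition.} Suppose that for $d=r=2$ and arbitrary NN tensors an algorithm returns a truncation whose NTU error is within some finite factor of the optimum. The optimum may be the global one or that of a single half-sweep. If the algorithm costs $O(D^{6-2\tau})$ with $0<\tau\leq1$, then every nonsingular linear system with $\nu$ unknowns can be solved in $O(\nu^{3-\tau})$ operations, with the same probability of success.

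\medskip
\emph{Proof.} Let the system have matrix $H$ and right-hand side $b$. After padding we may assume $\nu=(D-1)^2$. For a $D\times D$ matrix $U$, let $U^\circ$ be its upper left $(D-1)\times(D-1)$ block read as a vector. Define a linear map
\be
F(U)=\big(HU^\circ-U_{DD}\,b,\;(U_{iD})_{i<D},\;(U_{Di})_{i<D}\big).
\ee
It has $D^2-1$ components. Its kernel is spanned by the block-diagonal matrix $U_*$ with $U_*^\circ=H^{-1}b$ and $(U_*)_{DD}=1$.

The site above $A$ has two outer bonds of total dimension $D^2$. Let its tensor be $F$, with the output on these bonds and the input on $u_1$ and the bond of the rail. Let the site above $B$ pass the bond of the rail on to $v_1$. Freeze all remaining indices of the six neighbors, and the matching indices of $A$ and $B$, to a single value.

The pair $AB$ is now a $2\times2$ block matrix. The two physical indices label the blocks, and $(u_1,v_1)$ label the entries of a block. The isometries are trivial embeddings, and
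\be
\varepsilon(M)=\sum_{a,a'=0,1}\|F(M_{aa'}-R_{aa'})\|^2.
\ee
With $\Delta={\rm diag}(0,\dots,0,1)$, a CNOT gate maps
\be
\begin{pmatrix}1_D&0\\ \Delta&0\end{pmatrix}
\;\longrightarrow\;
R=\begin{pmatrix}1_D&0\\ 0&\Delta\end{pmatrix}.
\ee
The initial matrix has rank $D$, so it is a valid pair of tensors, while $R$ has rank $D+1$. The matrix
\be
M_0=\begin{pmatrix}1_D-U_*&0\\ 0&\Delta\end{pmatrix}
\ee
has zero error. Only its columns $1,\dots,D-1$ and $2D$ can be non-zero, whatever $H$ and $b$ are. Hence $M_0=M_AM_B^T$, where $M_B$ selects these $D$ columns. Both the global optimum and the optimum of the half-sweep with this $M_B$ are zero.

The algorithm must therefore return an $M$ of rank at most $D$ with $\varepsilon(M)=0$. This means $M-R=\alpha\otimes U_*$ for some $2\times2$ matrix $\alpha$, and $\alpha\neq0$ because the ranks of $M$ and $R$ differ. Any non-zero block of $M-R$, divided by its last entry, equals $U_*$ and reveals $H^{-1}b$. Writing the input and reading the output take $O(D^4)=O(\nu^2)$ operations. $\square$

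\medskip
Subcubic solvers for general dense systems exist, but the known ones rely on fast matrix multiplication of Strassen's type~\cite{Strassen}. As long as such a system is solved at cubic cost, the proposition and part (c) of the theorem fix the exponent of an NTU half-sweep at exactly $6$.

\section{Conclusion}
\label{sec:conclusion}

We replaced the exact NTU metric by a sampled one that is Hermitian and non-negative and provably truncates almost as well. On the square lattice the schemes are now ordered by cost as
$$
\underbrace{{\rm SU,\,BP}}_{D^5}
<\underbrace{\text{sampled NTU}}_{D^6}
<\underbrace{\text{NTU, sampled }3\times4}_{D^8}.
$$
The metric scales like the linear solve that NTU performs anyway, and a linear solve of this size is implicit in any scheme with a relative guarantee. On the cubic lattice the gain is a factor $D^4$.

The guarantees refer to the error of a single truncation in the chosen cluster. Like NTU itself, they do not bound observables on the infinite lattice. The costs are operation counts for dense tensors, and no simulations were performed. How far the number of samples can be lowered below its worst-case value for physical states, and how best to use block-sparse symmetric tensors, remain to be tested.

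\end{document}
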